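# Drell-Yan at first order in spacetime noncommutativity: the complete $\mathcal O(\alpha_s\Theta)$ cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the term linear in the noncommutative parameter $\Theta^{\mu\nu}$ in the Drell-Yan cross section of the non-minimal noncommutative standard model. This term is absent at the Born level. Existing inclusive predictions therefore start at $\mathcal O(\Theta^2)$, and they rely on a coupling $K_{Zgg}$ that may vanish. We obtain the complete $\mathcal O(\alpha_s\Theta)$ correction, real and virtual, for arbitrary $\Theta^{\mu\nu}$ and $K_{Zgg}$, fully differential in the lepton momenta. The real and virtual parts are separately infrared finite. At dilepton mass $M$, the absorptive part of the one-loop amplitude changes the annihilation cross section by the fraction $-\frac49\alpha_s(1-r)M^2\Theta^{03}$, where $r$ is a known multiple of $K_{Zgg}$. We give closed formulas for a rapidity asymmetry and for a $\cos\phi$ oscillation of the lepton. Both are independent of counterterms and persist at $K_{Zgg}=0$.

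## I. Introduction

Lepton pairs are produced at the Large Hadron Collider (LHC) in very large numbers and are measured precisely. In the Standard Model (SM), their distribution is symmetric under rotation about the beam and under exchange of the two protons. A small violation of either symmetry can thus be sought without knowing the absolute rate.

Noncommutative (NC) spacetime [1,2] violates both. The coordinates obey

$$[\hat x^\mu,\hat x^\nu]=i\Theta^{\mu\nu},\qquad \Theta^{0i}=E_i,\qquad \Theta^{ij}=\epsilon_{ijk}B_k ,\tag{1}$$

where the constant vectors $\mathbf E$ and $\mathbf B$ are of order $1/\Lambda_{NC}^2$. Calmet *et al.* [3] used the Seiberg-Witten map to construct the noncommutative standard model (NCSM). Its non-minimal version [4,5] contains $Zgg$ and $\gamma gg$ vertices, governed by one coupling in the range $-0.108\le K_{Zgg}\le0.217$. We treat the model as an effective theory for partonic energies below $\Lambda_{NC}$. Low-energy tests are much more restrictive than colliders if $\Theta$ is constant over macroscopic distances [6].

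Selvaganapathy, Das and Konar [7] studied the Drell-Yan process in this model at tree level. They found that the deviation from the SM comes almost entirely from $gg\to\gamma,Z\to l^+l^-$ and that it makes the azimuthal distribution oscillate. Rezaei and Paktinat Mehdiabadi [8] compared this prediction with LHC data and obtained $\Lambda_{NC}>655$ GeV for $K_{Zgg}=0.217$. The signal in both works is proportional to $K_{Zgg}^2/\Lambda_{NC}^4$.

Effects of order $1/\Lambda_{NC}^2$ are known when another particle recoils against the boson. Alboteanu, Ohl and Rückl [9] found them in $Z\gamma$ production. The work closest to ours is that of Ghezal, Delenda and Aouachria [10], who calculated $W/Z+$jet production at tree level and compared the resulting azimuthal and rapidity asymmetries with ATLAS data. Their calculation sums over the boson polarizations and contains neither the $Zgg$ vertex nor virtual corrections. Loop calculations in $\Theta$-expanded theories have dealt mainly with renormalizability [11]. To our knowledge, the linear term of the inclusive process

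$$p\,p\to l^+l^-+X\tag{2}$$

has not been obtained before.

In this paper we derive that term at $\mathcal O(\alpha_s)$, the first order of QCD at which it appears. The Born amplitude depends on $\Theta$ only through a phase. Rescattering of the partons turns part of this phase into a change of the rate. The mechanism is analogous to the one by which QCD loops generate $T$-odd lepton asymmetries in the SM [12].

The paper is arranged as follows. Sec. II gives the virtual and real amplitudes and shows that their linear contributions are finite. Sec. III contains the rapidity and azimuthal distributions, and Sec. IV our conclusions. The derivations are in the appendices.

## II. Drell-Yan production in the noncommutative standard model at order $\alpha_s\Theta$

We take massless fermions, ordinary collinear parton densities and the lowest electroweak order. Let $q$ be the dilepton momentum, with $q^2=M^2$, and let $\lambda,\lambda_l=\pm1$ be the quark and lepton chiralities. For each choice of these, photon and $Z$ exchange combine into

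$$C=e^2Q_qQ_l+g_qg_l\,\chi,\qquad C_B=e^2Q_l-e\tan\theta_W\,g_l\,\chi ,\tag{3}$$

where $g_f=e(T_3-Q_f\sin^2\theta_W)/(\sin\theta_W\cos\theta_W)$ and $\chi=M^2/(M^2-M_Z^2+iM_Z\Gamma_Z)$. The Born cross section for this choice is $\sigma_B=|C|^2/(144\pi M^2)$, including the initial averages. The triple boson vertices enter only through

$$r=\eta\,\frac{C_B}{C},\qquad \eta=4\cos^2\theta_W\,K_{Zgg},\qquad -\tfrac13\le\eta\le\tfrac23 .\tag{4}$$

The imaginary part of $C_BC^*$ is proportional to $\Gamma_Z$ and is an electroweak correction. In cross sections we therefore replace $r$ by its real part. We write $a\Theta b=a_\mu\Theta^{\mu\nu}b_\nu$ and $\tilde\Theta^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}\Theta_{\rho\sigma}$, with $\epsilon^{0123}=1$.

By the Feynman rules of Appendix A, each on-shell fermion vertex is the SM vertex times a phase. Hence $q\bar q\to l^+l^-$ has no linear term at tree level. The NC amplitude for $gg\to l^+l^-$ could interfere with the SM quark loop. That loop is proportional to $q^\mu$ by the Landau-Yang theorem [13], however, and vanishes against the lepton current. The remaining contributions are

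$$q\bar q\to l^+l^-\ \ \text{(one loop)},\qquad q\bar q\to l^+l^-g,\qquad qg\to l^+l^-q,\qquad \bar qg\to l^+l^-\bar q .\tag{5}$$

Consider first the loop. Let $p_1$ and $p_2$ be the quark and antiquark momenta, and $j^\mu$ and $L^\mu$ the quark and lepton currents. We remove the factor $C/M^2$ and the lepton phase, so that the Born amplitude is $e^{-i\omega/2}\,j\cdot L$ with $\omega=p_1\Theta p_2$. Define

$$P=p_1-p_2,\qquad X_\pm=\omega\,(j\cdot L)\pm\tfrac12(P\cdot L)(q\Theta j).\tag{6}$$

The one-loop amplitude is the SM one multiplied by the Born phase, plus the following term, derived in Appendix B in $d=4-2\epsilon$ dimensions:

$$\delta\mathcal M=iN\left\{\left[\frac{4(1-r)}{3\epsilon}+\frac{26-17r}{9}\right]X_--2X_+\right\},\qquad N=\frac{\alpha_sC_F}{4\pi}\,\Gamma(1+\epsilon)\left(\frac{4\pi\mu^2}{-M^2-i0}\right)^{\epsilon}.\tag{7}$$

The structures $iX_\pm$ are matrix elements of local, Hermitian, gauge-invariant operators (Appendix B). The pole is thus removed by a counterterm with a real coefficient. We allow arbitrary finite counterterms of order $\alpha_s$ for both operators.

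Since $X_+=2\omega\,j\cdot L-X_-$, the term in $X_+$ can be traded for $X_-$ and an irrelevant phase. The observable correction is then $\xi X_-$, with

$$\operatorname{Re}\xi=-\frac{\alpha_sC_F}{3}(1-r),\qquad \operatorname{Im}\xi=\frac{\alpha_sC_F}{4\pi}\left[\frac43(1-r)\ln\frac{\mu^2}{M^2}+\frac{44-17r}{9}+c(\mu)\right].\tag{8}$$

Here $c(\mu)$ is the finite counterterm. The real part of $\xi$ comes from the $i\pi$ in $(-M^2-i0)^{-\epsilon}/\epsilon$. It does not depend on $c(\mu)$ or on the subtraction scheme.

For real emission we take all momenta as outgoing: quark $k_1$, antiquark $k_2$, gluon $k_3$, $l^-$ with $k_4$ and $l^+$ with $k_5$. Up to a phase, each helicity amplitude is $\mathcal M_0(1+R)$, where $\mathcal M_0$ is the SM amplitude. The linear term of the cross section is therefore

$$d\sigma^{(1)}_{\rm real}=\sum_{\rm helicities}2\operatorname{Re}R\;d\sigma_{SM}.\tag{9}$$

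For $\lambda=\lambda_l=-1$ and a gluon of negative helicity, Appendix C gives

$$\mathcal M_0^-=2\sqrt2\,g_sT^a\,\frac{[25]^2\langle45\rangle}{[13][23]},$$

$$\begin{aligned}R^-=-\frac i4[13]\Bigg\{&\langle1\Theta3\rangle+\frac{\langle13\rangle[2\Theta5]}{[52]}+\frac{\langle14\rangle\langle43\rangle[45][2\Theta2]}{\langle45\rangle[25]^2}\\&+r[23]\left(-\frac{\langle3\Theta3\rangle}{[12]}+\frac{\langle13\rangle^2[5\Theta5]}{\langle12\rangle[25]^2}+\frac{\langle34\rangle^2[45][2\Theta2]}{[12]\langle45\rangle[25]^2}\right)\Bigg\}.\end{aligned}\tag{10}$$

Here $\langle a\Theta b\rangle=\frac12\Theta^{\mu\nu}\langle a|\gamma_\mu\gamma_\nu|b\rangle$, and $[a\Theta b]$ is defined in the same way. The other helicities follow from three rules:

- For a positive-helicity gluon, exchange $1\leftrightarrow2$, $4\leftrightarrow5$ and $\langle\,\rangle\leftrightarrow[\,]$, and reverse the sign of $R$.
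- The exchange $\langle\,\rangle\leftrightarrow[\,]$ alone reverses all helicities.
- The exchange $4\leftrightarrow5$ alone reverses the lepton helicities.

Equation (9) is integrable without subtractions. The singularities of $|\mathcal M_0|^2$ are those of $1/(s_{13}s_{23})$, where $s_{ij}=2k_i\cdot k_j$. The ratio $R^-$ vanishes at least linearly with the gluon energy, and linearly with the angle between $k_3$ and $k_1$. For $k_3\parallel k_2$, momentum conservation gives $\langle14\rangle/\langle45\rangle=[25]/[21]$ and $\langle43\rangle[45]=\langle31\rangle[15]$. The Schouten identity then reduces Eq. (10) to

$$R^-\to-\tfrac i4\big([13]\langle1\Theta3\rangle+\langle13\rangle[1\Theta3]\big)=i\,k_1\Theta k_3 .\tag{11}$$

This is imaginary, so $\operatorname{Re}R^-$ also vanishes linearly with this angle. The terms in $r$ grow at most like $|s_{12}|^{-1/2}$, which is integrable, and the poles in $[25]$ cancel against $|\mathcal M_0|^2$. The same statements hold for $R^+$ with $1\leftrightarrow2$. Equations (8)–(10) thus give the complete, finite $\mathcal O(\alpha_s\Theta)$ cross section.

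The lepton angles can be integrated analytically (Appendix C). Label the partons of a real process by $a(p_1)\,b(p_2)\to l^+l^-+\text{parton}(k)$, with $a$ a quark or antiquark. Put $\hat s=(p_1+p_2)^2$, $\hat t=(p_1-k)^2$ and $\hat u=(p_2-k)^2$. Then

$$\frac{2\pi\,d\hat\sigma_{ab}}{dM^2\,d\hat t\,d\phi_k}=\sigma_B\,\frac{\alpha_s}{2\pi}\,\frac{C_{ab}}{\hat s^2}\,\frac{(s+t)^2+(s+u)^2+\lambda I}{|tu|},\tag{12}$$

$$\begin{aligned}I={}&(1-r)(t^2-u^2)(\tau_{12}+\tau_{13}-\tau_{23})+M^2\big[(2u-t)\tau_{13}+(2t-u)\tau_{23}\big]\\&+rM^2\,\frac{t-u}{s}\big[(t+u)\tau_{12}-u\tau_{13}+t\tau_{23}\big].\end{aligned}\tag{13}$$

In these formulas $(s,t,u)=(s_{12},s_{13},s_{23})$ and $\tau_{ij}=k_i\tilde\Theta k_j$. The two channels are

$$q\bar q:\ (k_1,k_2,k_3)=(-p_2,-p_1,k),\ C_{ab}=C_F;\qquad qg:\ (k_1,k_2,k_3)=(k,-p_1,-p_2),\ C_{ab}=T_F .$$

Since $I$ is symmetric under $1\leftrightarrow2$, the $\bar qg$ result equals the $qg$ result.

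There are two useful checks. First, at $r=0$, Eqs. (12) and (13) reproduce Eq. (6) of Ref. [10] in sign and normalization. Second, at $r=1$ the quark and gluon couplings are those of noncommutative $U(3)$ theory. For $M^2=0$ its amplitudes are sums of two colour orderings with a real ratio, each multiplied by a phase, so no linear term can occur. Equation (13) indeed vanishes there. The pole in Eq. (7), which receives contributions from two independently calculated diagrams, also cancels at $r=1$.

## III. Result and Discussion

We begin with the virtual correction. Let $\mathbf n=\pm\hat{\mathbf z}$ be the quark direction and $\hat{\mathbf l}$ the $l^-$ direction in the dilepton rest frame. Write $c_\theta=\mathbf n\cdot\hat{\mathbf l}$ and $\kappa=\lambda\lambda_l$. At dilepton rapidity $y$, the electric part of $\Theta$ in this frame is

$$E'_z=E_z,\qquad \mathbf E'_\perp=\mathbf E_\perp\cosh y+\hat{\mathbf z}\times\mathbf B\,\sinh y .\tag{14}$$

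This mixing under boosts was noted in Ref. [9]. The Born distribution is $\frac{3}{16\pi}\sigma_B(1+\kappa c_\theta)^2$, and Appendix D gives the correction

$$\frac{d\hat\sigma^{(1)}_{\rm virt}}{d\Omega}=\frac{3\sigma_BM^2}{16\pi}\Big\{\operatorname{Re}\xi\,\big[(\mathbf E'\!\cdot\mathbf n)(1+\kappa c_\theta)^2-(\kappa+c_\theta)\,\mathbf E'_\perp\!\cdot\hat{\mathbf l}\,\big]-\lambda\operatorname{Im}\xi\,(\kappa+c_\theta)\,\mathbf n\cdot(\mathbf E'\times\hat{\mathbf l})\Big\}.\tag{15}$$

Integration over the angles removes $\operatorname{Im}\xi$ and leaves

$$\frac{\hat\sigma^{(1)}_{\rm virt}}{\sigma_B}=-\frac49\,\alpha_s\,(1-r)\,M^2\,\mathbf E\cdot\mathbf n .\tag{16}$$

To obtain the rapidity distribution we also average Eq. (13) over $\phi_k$, which leaves only $B_z$. Let $\sqrt S$ be the machine energy and $x_\pm=Me^{\pm y}/\sqrt S$. Exchanging the beams reverses $E_z$, $B_z$ and $y$, so the complete linear term is odd in rapidity:

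$$\frac{d\sigma^{(1)}}{dM^2dy}=\Phi(y)-\Phi(-y),\tag{17}$$

$$\begin{aligned}\Phi(y)=\alpha_s\sum_{q,\lambda,\lambda_l}\sigma_B\Bigg\{&-\frac49(1-r)E_z\frac{M^2}{S}f_q(x_+)f_{\bar q}(x_-)\\&+\frac{\lambda B_z}{2\pi}\int dx_1dx_2\int_{M^2-\hat s}^{0}\frac{d\hat t}{\hat s^3}\,\delta(y-Y)\Big[C_F\,f_q(x_1)f_{\bar q}(x_2)\,rM^2(\hat u-\hat t)\\&\qquad+T_F\,(f_q+f_{\bar q})(x_1)f_g(x_2)\big((1-r)(\hat s^2-\hat u^2)-M^2(2\hat s-\hat u)\big)\Big]\Bigg\}.\end{aligned}\tag{18}$$

Here $\hat s=x_1x_2S>M^2$, $\hat u=M^2-\hat s-\hat t$ and

$$Y=\tfrac12\ln\frac{x_1(\hat s+\hat u)}{x_2(\hat s+\hat t)}.$$

No counterterm appears in Eq. (18). The electric component contributes only through the loop, and the magnetic component only through real emission. On integration over $\hat t$ the real $q\bar q$ term vanishes. With $z=M^2/\hat s$, the $qg$ term becomes

$$\frac{d\hat\sigma^{(1)}_{qg}}{dM^2}=\sigma_B\,\frac{\alpha_sT_F}{2\pi}\,\lambda B_z\,(1-z)\left[(1-r)\,\frac{2+2z-z^2}{3}-\frac{z(5-z)}{2}\right].\tag{19}$$

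This does not fall at large $\hat s$. In an application, an upper cut on $\hat s$ should be inserted in Eq. (18) to stay below $\Lambda_{NC}^2$.

We now turn to the azimuthal distribution, where a selection rule simplifies the result. Reflect all momenta and $\Theta$ in the $xz$ plane. In the Weyl basis this conjugates every spinor product, up to phases that cancel in $R$. Equation (10) then shows that $R\to-R^*$, so Eq. (9) changes sign.

The components $E_x$, $E_z$ and $B_y$ are invariant under this reflection. For these components, the real contribution is therefore odd under reflection of the event. The term $\operatorname{Im}\xi$ in Eq. (15) is odd as well. It follows that *in any reflection-symmetric observable, the complete $\mathcal O(\alpha_s\Theta)$ dependence on $E_x$, $E_z$ and $B_y$ is given by the term $\operatorname{Re}\xi$ of Eq. (15).* This includes observables with symmetric cuts.

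Apply this to the azimuth $\phi$ of the $l^-$ at fixed $M$ and $y$. A term linear in $\Theta$ can contain no harmonic above the first, so

$$\frac{2\pi}{\sigma}\frac{d\sigma}{d\phi}=1+a\cos\phi+b\sin\phi .$$

Integrating Eq. (15) over the polar angle, we find that the part of $a$ due to $E_x$ and $B_y$ is

$$a=\frac{\pi\alpha_s}{12}\,\big\langle\kappa(1-r)\big\rangle\,M^2\,\big(E_x\cosh y-B_y\sinh y\big).\tag{20}$$

The brackets denote the average over flavours and chiralities with Born weights. The same formula gives the part of $b$ due to $E_y$ and $B_x$, with $E_y\cosh y+B_x\sinh y$ in the last factor. The remaining parts of $a$ and $b$ are fixed by Eq. (9) and $\operatorname{Im}\xi$, and they depend on $c(\mu)$.

Equation (20) is the same for both quark directions, so it is not diluted in $pp$ collisions. It has period $2\pi$, whereas the oscillation displayed in Ref. [7] has period $\pi$. It also grows exponentially with $|y|$, as found in Ref. [14] for other Lorentz-violating operators.

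The averages needed in Eqs. (16) and (20) follow from Eqs. (3) and (4) and are listed in Table I.

**Table I.** Chirality averages for (up-type, down-type) quarks with $\sin^2\theta_W=0.231$. Photon exchange is neglected at the $Z$ pole.

| $K_{Zgg}$ | $\langle1-r\rangle$, $Z$ pole | $\langle\kappa(1-r)\rangle$, $Z$ pole | $\langle1-r\rangle$, $M\gg M_Z$ | $\langle\kappa(1-r)\rangle$, $M\gg M_Z$ |
|---|---|---|---|---|
| $-0.108$ | (0.90, 1.14) | (0.06, 0.17) | (1.34, 0.71) | (0.99, 0.48) |
| $0$ | (1, 1) | (0.10, 0.14) | (1, 1) | (0.80, 0.85) |
| $0.217$ | (1.21, 0.71) | (0.18, 0.08) | (0.32, 1.57) | (0.43, 1.57) |

Every entry is positive and linear in $K_{Zgg}$. Hence no allowed coupling cancels the oscillation in these two mass regions. Whatever the parton densities, the average in Eq. (20) lies between about $0.06$ and $0.18$ at the $Z$ pole, and between about $0.4$ and $1.6$ at high mass.

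For orientation, $\frac49\alpha_sM_Z^2=4.4\times10^{-4}\ \mathrm{TeV}^2$ with $\alpha_s=0.118$. Table II of Ref. [7], scaled as $K_{Zgg}^2/\Lambda_{NC}^4$, corresponds to a relative shift of about $4\times10^{-3}(K_{Zgg}/0.217)^2(\mathrm{TeV}/\Lambda_{NC})^4$. The partonic correction (16) is the larger of the two for $\Lambda_{NC}\gtrsim3\ \mathrm{TeV}\times|K_{Zgg}|/0.217$. At lower scales it can still be distinguished by its symmetry. With $n$ events, the statistical reach in $\Lambda_{NC}$ grows as $n^{1/4}$ for a linear effect and as $n^{1/8}$ for a quadratic one.

The rotation of the Earth is included by substituting the time-dependent laboratory components of $\mathbf E$ and $\mathbf B$. For example, if the beam makes an angle $\beta$ with the Earth's axis, then

$$E_z(t)=E_Z\cos\beta+\sin\beta\,(E_X\cos\Omega t+E_Y\sin\Omega t).$$

Here $X,Y,Z$ are celestial axes and $\Omega$ is the sidereal frequency. Each linear effect is thus a constant plus a first sidereal harmonic.

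## IV. Summary and Conclusion

We have obtained the complete $\mathcal O(\alpha_s\Theta)$ Drell-Yan cross section in the NCSM. It is given by the one-loop coefficient (8) and the real-emission amplitudes (10). The inclusive process deviates from the SM already at order $1/\Lambda_{NC}^2$, even when the $Zgg$ and $\gamma gg$ vertices are absent. Two signatures are free of counterterms: the rapidity asymmetry of Eqs. (17) and (18), and the azimuthal oscillation of Eq. (20).

We have not convolved these formulas numerically with parton densities or fitted data, and we claim no new experimental limit on $\Lambda_{NC}$. Such a limit calls for rapidity and azimuthal distributions binned in sidereal time.

## Appendix A: Feynman rules

The fermion Lagrangian is $\bar{\hat\psi}\star\gamma^\mu(i\partial_\mu+\hat{\mathcal V}_\mu\star)\hat\psi$, with $\star=\exp(\frac i2\overleftarrow\partial\Theta\overrightarrow\partial)$ and [3,5]

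$$\hat{\mathcal V}_\mu=\mathcal V_\mu+\tfrac14\Theta^{\alpha\beta}\{\partial_\alpha\mathcal V_\mu+F_{\alpha\mu},\mathcal V_\beta\}.\tag{A1}$$

At first order, $\hat\psi$ is a local redefinition of the ordinary fermion field. We may use it as the field variable without changing on-shell amplitudes. This equivalence has been studied for NC QED in Ref. [15]. The three-point vertex then carries the usual Moyal phase [16],

$$i\gamma^\mu\exp\!\big(\tfrac i2\,p_{\rm in}\Theta p_{\rm out}\big),\tag{A2}$$

with an extra factor $g_sT^a$ for a gluon.

The lepton pair acts as an Abelian field $V_\mu=L_\mu e^{iq\cdot x}$ with field strength $f$, so that $\mathcal V=V+g_sG$. For an outgoing gluon of momentum $k$ and polarization $\varepsilon$, the cross term in Eq. (A1) gives the contact amplitude

$$\mathcal M_c=ig_sT^a\big[(q\Theta\varepsilon)(j\cdot L)+(k\Theta L)(j\cdot\varepsilon)+(j\cdot k)(L\Theta\varepsilon)\big].\tag{A3}$$

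The two emission diagrams carry the phases $e^{-i\omega/2\pm ik\Theta q/2}$. For $\varepsilon\to k$ they sum to $ig_sT^a(k\Theta q)(j\cdot L)$, which cancels Eq. (A3), as gauge invariance requires.

The hypercharge-gluon interaction in Eq. (7) of Ref. [4] has coefficient $g'g_s^2\kappa_3=g'\eta/2$. In our normalization it is $\mathcal L_K=\frac r2W(f,G^a,G^a)$, where

$$W(a,b,c)=\sum_{\rm cyc}\Theta^{\rho\tau}\big(\tfrac14a_{\rho\tau}b_{\mu\nu}-a_{\mu\rho}b_{\nu\tau}\big)c^{\mu\nu}.\tag{A4}$$

We need two other forms of this interaction. Put $a\cdot b=a_{\mu\nu}b^{\mu\nu}$ and $h_\mu{}^\tau=f_{\mu\rho}\Theta^{\rho\tau}$. Collecting terms gives

$$\mathcal L_K=r\Big[h_{\mu\tau}G^{\mu\nu}G^\tau{}_\nu+\tfrac18(\Theta\cdot f)\,G\cdot G+\tfrac34\Theta^{\rho\tau}f^{\mu\nu}G_{[\rho\tau}G_{\mu\nu]}\Big].\tag{A5}$$

Alternatively, in matrix notation,

$$W=\tfrac14\sum_{\rm cyc}(\Theta\cdot a)(b\cdot c)-\tfrac12\operatorname{tr}\Big(\Theta\sum_{\rm perms}abc\Big).$$

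Self-dual matrices commute with anti-self-dual ones, and $\{a^\pm,b^\pm\}=-\frac12(a^\pm\cdot b^\pm)\mathbb 1$. Therefore

$$W=-\tfrac12\sum_{\rm cyc}\big[(\Theta\cdot a^+)(b^-\cdot c^-)+(\Theta\cdot a^-)(b^+\cdot c^+)\big].\tag{A6}$$

The other $\mathcal O(\Theta)$ vertices require more gluons, more electroweak bosons or fermion masses. They do not contribute at our order, except through scaleless loops.

## Appendix B: One-loop amplitude

The self-energies, tadpoles and loops containing the vertex (A3) are scaleless and vanish. Two triangles remain. In each, Feynman parameters with $x,y\ge0$ and $x+y\le1$ give the denominator $(\ell^2+xyM^2)^3$. We use

$$-ig_s^2C_F\mu^{2\epsilon}\int\frac{d^d\ell}{(2\pi)^d}\frac{2\{1,\ \ell^\alpha\ell^\beta\}}{(\ell^2+xyM^2)^3}=N(xy)^{-\epsilon}\left\{\frac1{xyM^2},\ \frac{g^{\alpha\beta}}{2\epsilon}\right\},\tag{B1}$$

$$\int dx\,dy\;x^{m-\epsilon}y^{n-\epsilon}=\frac{\Gamma(1+m-\epsilon)\Gamma(1+n-\epsilon)}{\Gamma(3+m+n-2\epsilon)}.\tag{B2}$$

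Let $v=xp_1-yp_2$. We denote the external spinors by $u_1$ and $\bar v_2$, and take $\gamma_5$ to anticommute on the open quark line.

In the first triangle a gluon of momentum $k=\ell+v$ is exchanged between the quarks. The three phases (A2) multiply to $e^{-i\omega/2}e^{ik\Theta q}$. The new term is therefore the SM integrand, with numerator

$$\bar v_2\gamma^\alpha(-\not p_2-\not k)\not L(\not p_1-\not k)\gamma_\alpha u_1 ,$$

multiplied by $ik\Theta q=i\,\ell\Theta q+i(x+y)\omega$.

The $\ell$-independent part of this numerator is $-2M^2[(1-x)(1-y)-\epsilon xy]\,j\cdot L$. Its quadratic part is $(d-2)^2(\ell^2/d)\,j\cdot L$. Its linear part pairs with $\ell\Theta q$ and is reduced by the identity

$$\bar v_2(\not p_1\not L\not{\tilde q}-\not{\tilde q}\not L\not p_2)u_1=-4X_+,\qquad \tilde q^\mu=\Theta^{\mu\nu}q_\nu .$$

Using the symmetry $x\leftrightarrow y$, we obtain

$$\begin{aligned}\delta\mathcal M_1&=iN\!\int\! dx\,dy\,(xy)^{-\epsilon}\Big\{(x+y)\,\omega\,j\cdot L\Big[-\frac{2(1-x)(1-y)}{xy}+2\epsilon+\frac{2(1-\epsilon)^2}{\epsilon}\Big]-\frac4\epsilon\big[1-(1-\epsilon)x\big]X_+\Big\}\\&=iN\Big[\Big(\frac8{3\epsilon}+\frac{52}9\Big)\omega\,j\cdot L-\Big(\frac4{3\epsilon}+\frac{44}9\Big)X_+\Big]=iN\Big[\Big(\frac4{3\epsilon}+\frac{26}9\Big)X_--2X_+\Big].\end{aligned}\tag{B3}$$

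As a check of normalization, the first square bracket integrated without the factor $x+y$ gives the SM form factor $-2/\epsilon^2-3/\epsilon-8$.

In the second triangle two gluons meet at the vertex (A5). The scalar term can only give $\bar v_2\not p_iu_1=0$. The four-form term likewise gives $\bar v_2\not p_i\gamma_5u_1=0$. For the remaining term, let the quark line carry momentum $l=\ell+v$, and let the gluons carry $w_1=p_1-l$ and $w_2=p_2+l$. The numerator to be inserted in Eq. (B1) is

$$2r\,h_{(\mu\tau)}\,\bar v_2\Big[(2-d)w_1^\mu w_2^\tau\not l-w_1^\mu\gamma^\tau\not l\not w_2-w_2^\tau\not w_1\not l\gamma^\mu+(w_1\cdot w_2)\gamma^\tau\not l\gamma^\mu\Big]u_1 .\tag{B4}$$

Terms proportional to $g^{\mu\tau}$ vanish by the Dirac equation. The $\ell$-independent part of the spinor chain is $xyM^2P^\mu j^\tau$, and its quadratic part is $(4-2d)(\ell^2/d)(P-v)^\mu j^\tau$. With $f_{\mu\nu}=i(q_\mu L_\nu-q_\nu L_\mu)$ one has

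$$h_{(\mu\tau)}j^\mu P^\tau=iX_-,\qquad h_{[\mu\tau]}j^\mu P^\tau=iX_+ .\tag{B5}$$

Hence

$$\delta\mathcal M_2=2irNX_-\!\int\! dx\,dy\,(xy)^{-\epsilon}\Big[1-\frac{2(1-\epsilon)(1-x)}{\epsilon}\Big]=-irN\Big(\frac4{3\epsilon}+\frac{17}9\Big)X_- .\tag{B6}$$

This is the quark matrix element of the gluon stress tensor, which is known from spin-2 production [17]. Its pole agrees with the spin-2 mixing anomalous dimension [18].

The sum of Eqs. (B3) and (B6) is Eq. (7). Equation (B5) identifies the two counterterm operators as the symmetric and antisymmetric parts of $h_{\mu\tau}$, contracted with $\bar q\gamma^\mu i\overleftrightarrow D{}^\tau q$.

## Appendix C: Real emission and squared-amplitude terms

We use the spinor conventions of Ref. [19], in which $\langle ij\rangle[ji]=s_{ij}$. Write $(a,b)$ for the vector $\langle a|\gamma^\mu|b]$. Then $(a,b)\cdot(c,d)=2\langle ac\rangle[db]$, and

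$$(a,b)\,\Theta\,(c,d)=-[bd]\langle a\Theta c\rangle-\langle ac\rangle[b\Theta d].\tag{C1}$$

The currents are $j=(1,2)$ and $L=(4,5)$.

For the negative-helicity gluon choose $\varepsilon=(3,2)/(\sqrt2[32])$. Emission next to leg 2 then vanishes. The other emission diagram is

$$-g_sT^a\langle1|\not\varepsilon(\not k_1+\not k_3)\not L|2]/s_{13}=\mathcal M_0^-$$

times a phase. Since $j\cdot\varepsilon=0$ and $j\cdot k_3=-j\cdot q$, the contact term is $ig_sT^a\,U\Theta\varepsilon$, where the Schouten identity gives

$$U=(j\cdot L)q-(j\cdot q)L=-\langle14\rangle[45]\,(4,2)-[52]\langle45\rangle\,(1,5).\tag{C2}$$

Applying Eq. (C1) and dividing by $\mathcal M_0^-$ yields the first line of $R^-$.

The triple boson diagram is $rT^aW(f,G,H)$. Here $H_{\mu\nu}=ig_s[(k_1+k_2)_\mu j_\nu-(k_1+k_2)_\nu j_\mu]/s_{12}$ is the field strength generated by the quark current. With $\bar a=\frac12a^{\mu\nu}\gamma_\mu\gamma_\nu$ we have $a\cdot b=-\frac12\operatorname{tr}\bar a\bar b$ and

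$$\bar f=2i\big([45]\,|4\rangle\langle4|-\langle45\rangle\,|5][5|\big),\qquad \bar H=2ig_s\Big(\frac{|2][2|}{[12]}-\frac{|1\rangle\langle1|}{\langle12\rangle}\Big),\qquad \bar G=i\sqrt2\,|3\rangle\langle3| .\tag{C3}$$

Equation (A6) then gives

$$W=-\frac{ig_s}{\sqrt2}\Big(-\frac{\langle3\Theta3\rangle\langle45\rangle[25]^2}{[12]}+\frac{[5\Theta5]\langle45\rangle\langle13\rangle^2}{\langle12\rangle}+\frac{[2\Theta2][45]\langle34\rangle^2}{[12]}\Big).\tag{C4}$$

Division by $\mathcal M_0^-$ yields the second line of $R^-$. The same steps with $\varepsilon=(1,3)/(\sqrt2\langle13\rangle)$ and $\bar G=-i\sqrt2\,|3][3|$ give the stated rule for $R^+$.

Averaging over lepton directions replaces $L_\mu L^*_\nu$ by a multiple of $-g_{\mu\nu}+q_\mu q_\nu/M^2$. Now $\mathcal M_0^-\propto[2|\not q\not L|2]$. The averaged interference is therefore the averaged $|\mathcal M_0^-|^2$ times $R^-$ evaluated at $L^\mu\propto\langle2|\gamma^\mu\not q|2\rangle$, that is, at $k_4\parallel k_2$.

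Let $D=2k_2\cdot q=-(s+u)$. The average of $|\mathcal M_0^-|^2$ is proportional to $D^2/|tu|$. At $k_4\parallel k_2$, the lepton factors in Eq. (10) become

$$\frac{[2\Theta5]}{[52]}=\frac{\langle2|\not q\bar\Theta|2]}{D},\qquad \frac{[5\Theta5]}{[25]^2}=-\frac{\langle2|\not q\bar\Theta\not q|2\rangle}{D^2},\qquad \frac{\langle a4\rangle\langle43\rangle[45]}{\langle45\rangle[25]^2}=\frac{M^2\langle a2\rangle\langle32\rangle}{D^2}.$$

Define

$$a_{ij}=-\tfrac14[ij]\langle i\Theta j\rangle=\tfrac12(k_i\Theta k_j+i\tau_{ij}),\qquad b_{ij}=-\tfrac14\langle ij\rangle[i\Theta j]=a_{ij}^* .$$

We substitute $q=-k_1-k_2-k_3$ and remove the diagonal products with the Schouten identity, for example $[13][2\Theta2]=[23][1\Theta2]+[12][2\Theta3]$. The result is

$$\begin{aligned}D^2R^-=i\Big\{&D^2a_{13}+tD(b_{23}-b_{12})+M^2(ub_{12}+sb_{23})\\&+\frac rs\Big[D^2(ua_{13}-ta_{23}-tb_{13})+t^2(sb_{12}+ub_{23})+M^2u(ub_{12}+sb_{23})\Big]\Big\}.\end{aligned}\tag{C5}$$

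We have $2\operatorname{Re}(ia_{ij})=-\tau_{ij}$ and $2\operatorname{Re}(ib_{ij})=\tau_{ij}$. The other gluon helicity contributes the same real part with $1\leftrightarrow2$. Adding the two and using $s+t+u=M^2$ gives $-I$. Reversing the quark chirality reverses the sign of $\tau_{ij}$, which establishes Eqs. (12) and (13).

For the comparison with Ref. [10] one uses $\epsilon^{\mu\alpha\beta\gamma}(\Theta p)_\mu a_\alpha b_\beta c_\gamma=(p\cdot a)\,b\tilde\Theta c+\text{cyclic in }a,b,c$.

## Appendix D: $\Theta$-weighted products

For $p_1$ along $+\hat{\mathbf z}$, Eq. (1) gives $p_1\Theta p_2=\hat sE_z/2$ and $p_1\tilde\Theta p_2=\hat sB_z/2$. The average over $\phi_k$ replaces $k$ by $-(\hat up_1+\hat tp_2)/\hat s$. Hence

$$(\tau_{12},\tau_{13},\tau_{23})\to\frac{B_z}2(-s,-t,u)\quad(q\bar q),\qquad(\tau_{12},\tau_{13},\tau_{23})\to\frac{B_z}2(-s,t,u)\quad(qg).\tag{D1}$$

The invariants are $(s,t,u)=(\hat s,\hat u,\hat t)$ for $q\bar q$ and $(\hat t,\hat u,\hat s)$ for $qg$. Inserting these in Eq. (13) gives

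$$\frac{I}{|tu|}\to\frac{B_z}{\hat s}\,rM^2(\hat u-\hat t)\quad(q\bar q),\qquad\frac{I}{|tu|}\to\frac{B_z}{\hat s}\big[(1-r)(\hat s^2-\hat u^2)-M^2(2\hat s-\hat u)\big]\quad(qg).\tag{D2}$$

These are the real terms of Eq. (18).

For the virtual term we work in the dilepton rest frame with $\mathbf n=\hat{\mathbf z}$. Up to normalization, $\mathbf j=(1,i\lambda,0)$ and $\mathbf L=\hat{\boldsymbol\theta}-i\lambda_l\hat{\boldsymbol\phi}$. Then $\mathbf j\cdot\mathbf L=(\cos\theta+\kappa)e^{i\lambda\phi}$, $P\cdot L=M\sin\theta$ and $q\Theta j=-M\,\mathbf E'\cdot\mathbf j$. If $\phi_E$ is the azimuth of $\mathbf E'_\perp$, this gives

$$\frac{X_-}{j\cdot L}=\frac{M^2}2\left[E_z-|\mathbf E'_\perp|\,\frac{\sin\theta\;e^{-i\lambda(\phi-\phi_E)}}{\cos\theta+\kappa}\right].\tag{D3}$$

Multiplying the Born distribution by $2\operatorname{Re}(\xi X_-/j\cdot L)$ yields Eq. (15).
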